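\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ex}{Ex}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rhat}{\widehat{\mathbb{R}}}

\title{\bf\Large Sharper local convergence criteria for integer and imaginary quadratic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a condition on adjacent coefficients of a Gaussian integer continued fraction that implies convergence and is minimal among all finite conditions of its kind, reversible or not. It strictly improves one of the two optimal reversible criteria of Short, Stanier, van Son, and Zabolotskii, and also the criterion of Dani and Nogueira. We prove the conjecture of the former authors on integer restrictions of length three, and we answer their question about the Eisenstein integers. More generally, we complete the classification of minimal reversible restrictions of length two for all but two imaginary quadratic orders.
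\end{abstract}

\section{Introduction}

Which short blocks of coefficients must be forbidden to make a continued fraction converge? Short, Stanier, van Son, and Zabolotskii \cite{SSSZ} recently found best possible answers for blocks of length two over $\Z$ and, assuming that the restrictions read the same in both directions, over $\Z[i]$. Here we obtain a stronger Gaussian criterion by dropping that assumption. We then treat longer blocks and other rings.

Our terminology is that of \cite{SSSZ}. Let $R$ be $\Z$ or an imaginary quadratic order. We study the continued fractions
\[
[b_0,b_1,\dotsc]=b_0-\cfrac{1}{b_1-\cfrac{1}{b_2-\dotsb}}\,,\qquad b_n\in R,
\]
with convergence taken in the Riemann sphere. The \emph{symmetries} of words over $R$ are generated by complex conjugation and the maps $(x_1,x_2,x_3,\dotsc)\mapsto(ux_1,u^{-1}x_2,ux_3,\dotsc)$, where $u$ is a unit. They preserve convergence. For a set $X$ of finite words, $\overline{X}$ consists of the word $0$ and all images of words of $X$ under symmetries. A word \emph{contains} its blocks of consecutive entries, and $\Ex(X)$ is the set of continued fractions in which every tail contains a word of $X$.

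We call $X$ an \emph{exclusion set} if $X=\overline X$, no word of $X$ contains another, and every divergent continued fraction over $R$ lies in $\Ex(X)$. It is \emph{reversible} if it is closed under reversing words. The \emph{length} of a finite exclusion set is the length of its longest word. We write $X\preceq Y$ if $\Ex(X)\subseteq\Ex(Y)$. When $Y$ is finite, the continued fractions $[1,x,2,x,3,x,\dotsc]$ show that
\begin{equation}\label{order}
X\preceq Y\quad\text{if and only if}\quad\text{each word $x$ of $X$ contains a word of $Y$.}
\end{equation}
Minimality always refers to this partial order on the finite exclusion sets (or the finite reversible exclusion sets) of a given length. We write $\{a,b\}$ for the two words $(a,b)$ and $(b,a)$ together.

The classical example comes from the parabola theorem \cite{ScWa,LeTh}. Let $\Gamma$ be the cardioid $\{z:|z-1|^2<1+2|z|\}$. Then
\[
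C_R=\{0\}\cup\{(a,b)\in R^2: ab\in\Gamma\}
\]
is a reversible exclusion set. Over $\Z[i]$ it is not minimal. By \cite[Theorem~D]{SSSZ} there are two minimal reversible exclusion sets of length two. One is
\[
\overline{U_1}=\{0\}\cup\{(a,b):ab\in\Omega\},\qquad
\Omega=\{1,2,3,\pm i,1\pm i,2\pm i,3\pm i,1\pm2i,2\pm2i\},
\]
and the other, $\overline{U_2}$, has $\{1+i,2+i\}$ in place of $\{1,1+2i\}$. Earlier, Dani and Nogueira \cite[Theorem~6.7]{DaNo} found an exclusion set $V$ that is not reversible. In the form given in \cite[Section~1]{SSSZ}, it includes $0$, the units, and all pairs $(a,b)$ with $|a|>1$, $|b|=\sqrt2$, and $|a-\bar b|<2$. Improving on $V$ is proposed in \cite{SSSZ} as a first step in the nonreversible theory. Our first theorem improves on $V$ and $\overline{U_1}$ simultaneously, by a set that cannot itself be improved.

\begin{maintheorem}\label{A}
The set
\[
W=\{0\}\cup\{(a,b)\in\Z[i]^2: ab\in\Omega,\text{ and either } |a|>|b| \text{ or } |ab|\leq2\}
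\]
is a minimal exclusion set of length two over the Gaussian integers. Furthermore,
$\Ex(W)\subsetneq\Ex(\overline{U_1})\cap\Ex(V)$.
\end{maintheorem}

Up to symmetry, $\overline{U_1}$ has twenty-one ordered pairs. The theorem says that the seven pairs
\[
(1,3),\ (1,2+i),\ (1,3+i),\ (1,1+2i),\ (1,2+2i),\ (1+i,2),\ (1+i,2-i)
\]
can all be permitted at once, and that no eighth can then be permitted. The sets $W$ and $\overline{U_2}$ are incomparable.

Over the integers there are eighteen minimal exclusion sets of length two \cite[Theorem~A]{SSSZ}. Our second theorem identifies the smallest minimal sets of length three, and proves \cite[Conjecture~2.3]{SSSZ}. We write words of small positive integers as strings of digits.

\begin{maintheorem}\label{B}
Every minimal exclusion set of length three over the integers has at least thirteen positive words. Those with exactly thirteen are the nine sets $\overline{X}$, where
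\[
X=\{11,\,121,\,212,\,131,\,122,\,221,\,213,\,312,\,214,\,412\}\cup\{x\}\cup Z,
\]
$x$ is one of $215$, $151$, $512$, and $Z$ is one of $\{123,321\}$, $\{123,132\}$, $\{231,321\}$. Only the set with $x=151$ and $Z=\{123,321\}$ is reversible.
\end{maintheorem}

The reversible set was found experimentally in \cite{SSSZ}. Related lists of unavoidable words, without minimality, are due to Cuntz \cite{Cu}.

Next we vary the ring. The imaginary quadratic orders have discriminants $D=-3$, $-4$, $-7$, $-8$, $-11$, $-12$, $-15,\dotsc$. For all but the first six, the whole theory reduces to that of the integers.

\begin{maintheorem}\label{C}
Let $R$ have discriminant $D\leq-15$, and let $L\geq2$. The minimal exclusion sets of length $L$ over $R$ are the same as those over $\Z$. In particular, there are exactly eighteen of length two, and Theorem~\ref{B} holds over $R$.
\end{maintheorem}

The bound is sharp: each of the first six orders has an element $b$ of norm $2$ or $3$, and $[b,\bar b,b,\bar b,\dotsc]$ diverges. There are similar dichotomies in the work of Cohn \cite{Co} on elementary matrices and of Cuntz, Holm, and Pagano \cite{CHP} on frieze patterns.

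Our last theorem concerns reversible sets. The case $D=-3$, that of the Eisenstein integers, answers \cite[Question~4.7]{SSSZ}.

\begin{maintheorem}\label{D}
The minimal reversible exclusion sets of length two over the order $R$ of discriminant $D$ are as follows.
\begin{enumerate}
\item[(i)] If $D=-3$ or $D=-8$, then $C_R$ is the only one.
\item[(ii)] If $D=-12$, then there are exactly three. With $\theta=\sqrt{-3}$ and $q=1+\theta$, they are
\[
\overline{T\cup\{P,Q\}},\qquad \overline{T\cup\{P,S\}},\qquad \overline{T\cup\{Q,S,S'\}},
\]
where $P=\{q,1\}$, $Q=\{q,-\theta\}$, $S=\{q,\bar q\}$, $S'=\{q,-q\}$, and
\[
T=\{\{1,1\},\{1,2\},\{1,3\},\{\theta,-\theta\},\{1,\theta\},\{1,2+\theta\}\}.
\]
\item[(iii)] If $D\leq-15$, then $\overline{\{\{1,1\},\{1,2\},\{1,3\}\}}$ is the only one.
\item[(iv)] If $D=-7$ or $D=-11$, then there are at least two.
\end{enumerate}
\end{maintheorem}

With \cite[Theorem~D]{SSSZ}, this shows that uniqueness fails precisely when $D$ is $-4$, $-7$, $-11$, or $-12$. We do not obtain the full list in case (iv), nor the full list of nonreversible minimal sets over $\Z[i]$.

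\section{Tests for convergence and divergence}

In this section $R$ is an imaginary quadratic order with field of fractions $K$. The first lemma is the familiar discreteness of integral circles (compare \cite{St}).

\begin{lemma}\label{circles}
Let $c\in K\setminus\{0\}$, $t\in\mathbb Q$, and $\ell=\{z:\Re(cz)=t\}\cup\{\infty\}$. For each $\varepsilon>0$, only finitely many distinct circles $g(\ell)$, with $g\in\mathrm{SL}_2(R)$, have chordal diameter greater than $\varepsilon$.
\end{lemma}
\begin{proof}
After scaling we may assume that $c\in R$ and $t\in\Z$. Then $g(\ell)$ has an equation $\alpha|z|^2+\beta z+\bar\beta\bar z+\delta=0$, with $\alpha,\delta\in\Z$, $\beta\in R$, and $|\beta|^2-\alpha\delta=|c|^2$. Its chordal diameter is $4|c|/\sqrt{(\alpha+\delta)^2+4|c|^2}$. Since
\[
(\alpha+\delta)^2+4|c|^2=(\alpha-\delta)^2+4|\beta|^2,
\]
a lower bound on the diameter bounds $\alpha$, $\beta$, and $\delta$.
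\end{proof}

Let $\mu(z)=\tfrac12(|z|+\Re z)$. A \emph{labelling} of a finite or infinite word $(b_0,b_1,\dotsc)$ assigns to each position $n$ a \emph{weight} $c_n\in K$ and two nonnegative rationals $s_n$ and $t_n$, its left and right \emph{shares}, such that
\begin{equation}\label{label}
0<s_n+t_n\leq\Re(b_nc_n)\qquad\text{and}\qquad \mu(c_{n-1}c_{n})\leq t_{n-1}s_{n}\quad(n\geq1).
\end{equation}
Inequalities of this type go back to Wall and Wetzel \cite{WaWe} and to the parabola sequence theorem of Jones and Thron \cite{JoTh}. The nesting argument below is the classical one. Discreteness of $R$ lets us allow shares equal to zero, which we need for Theorem~\ref{A}.

\begin{lemma}\label{test}
If $(b_0,b_1,\dotsc)$ has a labelling that uses only finitely many different weights and shares, then $[b_0,b_1,\dotsc]$ converges.
\end{lemma}
\begin{proof}
Let $f_n(z)=1/(b_n-z)$ and $H_n=\{z:\Re(c_nz)\leq t_n\}\cup\{\infty\}$. Every finite point $w$ of $f_n(H_n)$ satisfies $s_n|w|^2\leq\Re(\bar c_nw)$. If $s_n>0$, then this inequality describes the disc with centre $c_n/(2s_n)$ and radius $|c_n|/(2s_n)$, on which
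\[
\Re(c_{n-1}w)\leq\mu(c_{n-1}c_n)/s_n\leq t_{n-1}.
\]
If $s_n=0$, then $c_{n-1}$ is a negative multiple of $\bar c_n$, so $\Re(c_{n-1}w)\leq0$. In both cases $f_n(H_n)\subseteq H_{n-1}$.

Equality requires $s_n=0$, because $H_{n-1}$ is unbounded. It also requires $t_{n-1}=0$, because $0=f_n(\infty)$ is a boundary point of $f_n(H_n)$. As $s_n+t_n>0$, equality cannot hold for both $n$ and $n+1$.

The nested closed discs $\Delta_n=f_0f_1\dotsb f_n(H_n)$ therefore decrease strictly infinitely often. By Lemma~\ref{circles}, the chordal diameters of their boundaries tend to $0$. They all omit the complement of $\Delta_0$, so they shrink to a point. Finally, $0\in H_n$, so $1/[b_0,\dots,b_n]\in\Delta_n$.
\end{proof}

The \emph{standard labels} have both shares equal to $1$. The standard weight of $b$ is $2/b$ if $0<|b|\leq20$. If $|b|>20$, it is a number $c$ with $|c|\leq1/8$ and $\Re(bc)\geq2$, chosen from a fixed finite subset of $K$; this is possible since $K$ is dense in $\mathbb C$. We have $\mu(4/z)>1$ exactly when $z\in\Gamma$. Hence standard labels satisfy \eqref{label} except at pairs from $C_R$, which confirms that $C_R$ is an exclusion set.

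For divergence we use periodic examples. Let $M_b=\left(\begin{smallmatrix}b&-1\\1&0\end{smallmatrix}\right)$. Call $(b_0,\dots,b_k)$ \emph{elliptic} if $M=M_{b_0}\dotsb M_{b_k}$ equals $\pm I$ or has trace in $(-2,2)$. Then $M$ is conjugate to a rotation of the sphere, so the convergents $M^j(\infty)$ and $M^j(0)$ of the continued fraction with this period stay a positive distance apart, and it diverges. We will use the identities
\begin{equation}\label{identities}
\operatorname{tr}(M_aM_bM_c)=abc-a-b-c,\qquad M_aM_{\pm1}M_b=\pm M_{a\mp1}M_{b\mp1}.
\end{equation}

Call a nonzero element $a$ \emph{ambiguous} if $\bar a/a$ is a unit of $R$. The next lemma extends Gaussian examples from \cite[Section~4]{SSSZ} to every order.

\begin{lemma}\label{loops}
Let $a,b\in R\setminus\{0\}$ and $e=ab$. Suppose that
\begin{enumerate}
\item[(i)] $e\in\{1,2,3\}$, or
\item[(ii)] $a$ is ambiguous and $0<|e-2|<2$, or
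\item[(iii)] $a$ and $b$ are ambiguous and $e\in\Gamma$.
\end{enumerate}
Then there is a divergent continued fraction in which every adjacent pair is $(a,b)$ or $(b,a)$, up to symmetry.
\end{lemma}
\begin{proof}
Start with $b_0=a$ and $b_1=b$, and write $e_n=b_{n-1}b_n$. We may always continue with $b_{n+1}=b_{n-1}$, which gives $e_{n+1}=e_n$. If $b_n$ is ambiguous, we may instead take $b_{n+1}=(\bar b_n/b_n)\bar b_{n-1}$, which gives $e_{n+1}=\bar e_n$. In the three cases we can thus give the sequence $(e_n)$ the period $(e)$, $(e,e,\bar e,\bar e)$, or $(e,\bar e)$, respectively.

With $g_e(z)=1-1/(ez)$ we have $[b_0,\dots,b_n]=b_0\,g_{e_1}\dotsb g_{e_n}(1)$. Let $g$ be the composition over one period, normalised to have determinant $1$. Up to sign, its trace is
\[
\sqrt e,\qquad |e-2|^2-2,\qquad\text{or}\qquad (|e|^2-2\Re e)/|e|,
\]
respectively, and this lies in $(-2,2)$. Hence the convergents $b_0g^j(1)$ and $b_0g^j(\infty)$ stay a positive distance apart.
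\end{proof}

\section{A minimal exclusion set over the Gaussian integers}

Here we prove Theorem~\ref{A}. The idea is to keep track of several labellings of each initial segment at once, so that the choice between them can depend on later coefficients.

\begin{proposition}\label{gauss}
The set $W$ is an exclusion set over $\Z[i]$.
\end{proposition}
\begin{proof}
It suffices to prove that $[b_0,b_1,\dotsc]$ converges if it contains no word of $W$. Let $\Sigma=\{\pm1\pm i\}$. We use only labellings whose weights lie in $\Sigma$ or are unit multiples of $(7\pm i)/5$, and whose shares are multiples of $1/30$ in $[0,3]$. By K\"onig's lemma and Lemma~\ref{test}, it is enough to label every initial segment $(b_0,\dots,b_n)$.

Say that $c$ has \emph{reserve $t$ at $n$} if some labelling of $(b_0,\dots,b_n)$ has $c_n=c$ and $t_n=t$. Say that $d$ has \emph{cost $s$ at $n+1$} if some labelling of $(b_0,\dots,b_n)$ has $\mu(c_nd)\leq t_ns$. Thus a weight with cost $s$ also has every larger cost. At position $0$ every weight has every cost $s\geq0$. For the permitted weights and shares, \eqref{label} gives the rule
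\begin{equation}\label{rule}
\text{if $d$ has cost $s$ at $n$ and $0<s+t\leq\Re(b_nd)$, then $d$ has reserve $t$ at $n$.}
\end{equation}
For $c,d\in\Sigma$, the value of $\mu(cd)$ is $2$ if $d=\bar c$, it is $0$ if $d=-\bar c$, and otherwise it is $1$.

We prove by induction that, for each $n$, at least one of the following holds.
\begin{enumerate}
\item[(I$_n$)] Some element of $\Sigma$ has reserve $1$ at $n$.
\item[(II$_n$)] The coefficient $b_n$ is a unit, every $d\in\Sigma$ has cost $2$ at $n+1$, and those with $\Re(\bar b_nd)<0$ have cost $0$ at $n+1$.
\end{enumerate}
Either statement supplies a labelling of $(b_0,\dots,b_n)$, and either implies that every element of $\Sigma$ has cost $2$ at $n+1$. Under (I$_n$), at least three elements of $\Sigma$ have cost $1$ at $n+1$.

The maximum of $\Re(bd)$ over $d\in\Sigma$ is $|\Re b|+|\Im b|$. Since $b_0\neq0$, statement (I$_0$) holds. Now assume the claim up to $n$, and put $a=b_n$ and $b=b_{n+1}$. Every element of $\Sigma$ has cost $2$ at $n$ and at $n+1$. If $|\Re b|+|\Im b|\geq3$, then (I$_{n+1}$) follows from \eqref{rule}.

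Symmetries act on labellings: we conjugate the weights along with the coefficients, and we divide a weight by $u$ when its coefficient is multiplied by $u$. Both statements are invariant under this action. We may therefore assume that $b$ is $2$, $1+i$, or $1$.

\smallskip
\emph{Case $b=2$.} One of $1\pm i$ has cost $1$ at $n+1$. This is clear under (I$_n$), and under (II$_n$) it holds because $a\neq1$. Since $\Re(b(1\pm i))=2$, we obtain (I$_{n+1}$).

\smallskip
\emph{Case $b=1+i$.} Statement (I$_{n+1}$) follows once we show that $1-i$ has cost $1$ at $n+1$. Under (II$_n$) we have $a\in\{-1,i\}$, as $(a,b)\notin W$, so $1-i$ has cost $0$.

Assume (I$_n$). We are done if $1+i$ has reserve $2$ at $n$, or if another element of $\Sigma$ has reserve $1$ at $n$. Suppose that neither holds, and let $e=a(1+i)=ab$. Then $1+i$ has reserve $1$ at $n$, so $\Re e\geq1$. Applying \eqref{rule} to $1+i$ and to $\pm i(1+i)$ gives $\Re e\leq3$ and $|\Im e|\leq2$. As $1+i$ divides $e$, we have $e\in\{1\pm i,\,2,\,2\pm2i,\,3\pm i\}$. Each of these values gives $(a,b)\in W$, a contradiction.

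\smallskip
\emph{Case $b=1$.} Here $a\notin\Omega\cup\{0\}$, and by conjugating we may assume that $\Im a\geq0$. The nonzero Gaussian integers with $\Im a\geq0$, $\Im a-\Re a\leq1$, and $\Re a+\Im a\leq4$ are
\[
-1,\ i,\ 1,\ 1+i,\ 1+2i,\ 2,\ 2+i,\ 2+2i,\ 3,\ 3+i,\ 4,
\]
and all but the first and last belong to $\Omega$. Four possibilities remain.

Suppose that $\Im a-\Re a\geq2$. Then $-1-i$ has reserve $0$ at $n$. Hence $1-i$ has cost $0$ at $n+1$, and (I$_{n+1}$) holds.

Suppose that $a=-1$. Under (I$_n$), the weight with reserve $1$ must be one of $-1\pm i$. So, under either hypothesis, one of $1\pm i$ has cost $0$ at $n+1$, and (I$_{n+1}$) holds.

Suppose that $a=4$. Both of $1\pm i$ have reserve $2$ at $n$, so both have cost $\frac12$ and reserve $\frac12$ at $n+1$. At $n+2$, then, $1\pm i$ have cost $2$ and $-1\pm i$ have cost $0$. This is (II$_{n+1}$).

Suppose finally that $\Re a+\Im a\geq5$. Then $1-i$ has reserve $3$ at $n$, which gives the following values.
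\[
\begin{array}{c|ccc}
d & 1-i & 1+i & (7+i)/5\\ \hline
\mu((1-i)d) & 1 & 2 & 9/5\\
\text{cost at } n+1 & 1/3 & 2/3 & 3/5\\
\text{reserve at } n+1 & 2/3 & 1/3 & 4/5
\end{array}
\]
The first two columns show that, at $n+2$, the weights $-1\pm i$ have cost $0$ and $1-i$ has cost $2$. The third shows that $1+i$ has cost $2$ at $n+2$, since $\mu((7+i)(1+i)/5)=8/5$. Thus (II$_{n+1}$) holds, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $Y\preceq W$ be a finite exclusion set of length two. By \eqref{order} we have $Y\subseteq W$. For each of the fourteen symmetry classes of pairs in $W$, we exhibit a divergent continued fraction whose only words from $W$ lie in that class. It will follow that $Y=W$.

Lemma~\ref{loops} deals with nine classes:
\[
\begin{array}{ll}
(1,1),\ (1+i,1-i),\ (3,1) & \text{by (i)},\\
(2+i,1),\ (3+i,1),\ (2-i,1+i) & \text{by (ii), applied to the reversed pair},\\
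(1,i),\ (2+2i,1),\ (2,1+i) & \text{by (iii)}.
\end{array}
\]
In each of these, the reversed pair is either in the same class or outside $W$.

The words $(1,2,4)$ and $(1,1+i,1-3i)$ are elliptic, with trace $1$ by \eqref{identities}. Read cyclically, their only pairs from $W$ are $(1,2)$ and $(1,1+i)$, respectively. Their reversals deal with $(2,1)$ and $(1+i,1)$.

The last class is that of $(1+2i,1)$. Here we use the closed path of \cite[Section~1]{SSSZ}: the word $(w,-w)$ is elliptic, where
\[
w=(1+2i,\,1,\,1-2i,\,-1+i,\,-2+i,\,-i,\,2+i,\,1+i).
\]
Up to symmetry, its cyclically adjacent pairs are $\{1,1+2i\}$ and $\{1+i,2+i\}$. Of these, only $(1+2i,1)$ is in $W$. Hence $W$ is minimal.

Clearly $W\subseteq\overline{U_1}$. The pairs of $W$ with no unit entry are $(1+i,1-i)$, $(2,1+i)$, and $(2-i,1+i)$, up to symmetry, and all of them belong to $V$. So $\Ex(W)\subseteq\Ex(\overline{U_1})\cap\Ex(V)$. The continued fraction with period $(1,3,4)$ shows that the inclusion is strict.
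\end{proof}

\section{Exclusion sets of length three over the integers}

In this section we prove Theorem~\ref{B}. The \emph{quiddity sequence} of a triangulated polygon lists the numbers of triangles at its successive vertices \cite{CoCo}. Deleting the last entry gives a \emph{trimmed} quiddity sequence. A set of positive words is \emph{unavoidable} if every trimmed quiddity sequence contains one of them.

Let $\widehat O$ consist of $0$, the trimmed quiddity sequences, and their negatives. These are the integer words whose continued fraction has value $0$ and no repeated convergent. By \cite[Theorem~B]{SSSZ}, $\widehat O$ is an exclusion set over $\Z$, and $\widehat O\preceq O$ for each finite exclusion set $O$ over $\Z$. Hence the positive words of a finite exclusion set form an unavoidable set. Conversely, if $X$ is unavoidable and none of its words contains another, then $\overline X$ is an exclusion set.

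We adopt the notation of \cite[Section~2]{SSSZ} for a triangulated polygon with a distinguished oriented edge. Such a polygon is written $(a;u;c)$, where $(a,u,c)$ is its quiddity sequence and $a$ and $c$ belong to the ends of the edge. Every polygon is built in exactly one way from the degenerate polygon $E=(0;\varnothing;0)$ by the operation
\[
(a;u;c)*(b;v;d)=(a+1;\,u,b+c+1,v;\,d+1).
\]
We call $a+c$ the \emph{size} of $(a;u;c)$ and $u$ its \emph{interior}. The length of $u$ is the number of triangles, so it is at least $a+c-1$.

Let $X$ be a finite unavoidable set with entries at most $m$, and let $(a;u;c)\neq E$. Gluing two copies of this polygon along the distinguished edge, or three copies around a triangle, gives the quiddity sequences $(u,a+c)^2$ and $(u,a+c+1)^3$, where powers denote repetition. Therefore
\begin{gather}
\text{each of $(u,a+c)^2$ and $(u,a+c+1)^3$ contains a word of $X$;}\label{glue}\\
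\text{if $a+c>m$, then $u$ contains a word of $X$.}\label{large}
\end{gather}

\begin{lemma}\label{full}
Let $L\geq2$, and let $O$ be a finite exclusion set over $\Z$ of length at most $L$. There is a finite exclusion set $\overline X\preceq O$ of length $L$, where $X$ consists of the trimmed quiddity sequences of length less than $L$ and some positive words of length $L$.
\end{lemma}
\begin{proof}
Choose $m\geq L$ that bounds the entries of $O$. Let $X$ consist of the trimmed quiddity sequences of length less than $L$, together with those words of length $L$ over $\{1,\dots,2m+1\}$ that contain a word of $O$ but contain none of these short sequences. Each word of $X$ contains a word of $O$, and none contains another.

Let $(a;u;c)$ be a polygon for which $(a,u)$ has length at least $L$. We claim that $(a,u)$ contains a word $v$, of length at least $L$ and with entries at most $2m+1$, which contains a word of $O$. Consider the polygons that appear in the construction of $(a;u;c)$, including $(a;u;c)$ itself. If they all have size at most $m$, take $v=(a,u)$. Otherwise, choose one of size greater than $m$ with as few triangles as possible, and let $v$ be its interior. The entries of $v$ come from joining polygons of size at most $m$, so they are at most $2m+1$. The length of $v$ is at least $m$, and \eqref{large} applies. This proves the claim.

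It follows that $X$ is unavoidable. It has a word of length $L$, because the trimmed quiddity sequence $1(2)^{L-2}1$ contains no shorter one.
\end{proof}

We need the following polygons, where a prime denotes reflection:
\[
\begin{array}{lll}
F=E*E=(1;1;1), & G=E*F=(1;21;2), & H=G*E=(2;213;1),\\
J=E*G=(1;221;3), & M=F*G=(2;1321;3), & N=G*G'=(2;21512;2),\\
F*F=(2;131;2), & G'*G=(3;12321;3), & H*F=(3;21331;2),\\
F*J=(2;13221;4), & J*G'=(2;221612;2), & N*G'=(3;21512512;2).
\end{array}
\]
Every square or cube in the next proof comes from applying \eqref{glue} to one of these polygons or its reflection. Repeated multiplication on one side gives polygons of arbitrarily large size, with the following interiors.
\[
\begin{array}{ll@{\qquad}ll}
E*(\dotsb*(E*F)): & (2)^k1 & ((G*F)*\dotsb)*F: & 21(41)^k\\
E*(\dotsb*(E*H)): & (2)^k3213 & ((H*E)*\dotsb)*E: & 213(2)^k\\
E*(\dotsb*(E*M)): & (2)^k31321 & ((M'*F)*\dotsb)*F: & 1231(41)^k\\
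G*(\dotsb*(G*H)): & (215)^k213 & ((J*G')*\dotsb)*G': & 221612(512)^k
\end{array}
\]
By \eqref{large}, each of these words and each of their reversals contains a word of $X$ when $k$ is large. So do the trimmed quiddity sequences $1221$, $2213$, $2131$, $3122$, and $13131$.

\begin{proposition}\label{thirteen}
Let $X$ be a finite unavoidable set consisting of $11$ and words of length three. Then $|X|\geq13$, and if $|X|=13$, then $X$ is one of the nine sets in Theorem~\ref{B}.
\end{proposition}
\begin{proof}
The trimmed quiddity sequences $121$ and $212$ belong to $X$. Let $Y=X\setminus\{11,121,212\}$, and assume that $|Y|\leq10$. None of the test words above contains $11$, $121$, or $212$, so $Y$ meets the set of triples contained in each. We list these sets after their test words, omitting triples assumed not to be in $Y$. Three that recur are
\[
\begin{gathered}
(214)^3:\ A=\{214,142,421\},\qquad (412)^3:\ A'=\{412,124,241\},\\
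21(41)^k:\ B=\{214,141,414\}.
\end{gathered}
\]
Whenever $Y$ meets ten disjoint sets, it has exactly one element from each and no other elements.

\smallskip
\emph{Step 1: $213,312\in Y$.} By reversal it suffices to treat $213$. Suppose that $213\notin Y$. Then $Y$ meets the ten disjoint sets $\{131\}$, $\{221\}$, $\{312,122\}$, $A'$, $B$, and
\[
\begin{array}{ll@{\qquad}ll}
(2134)^3: & \{134,342,421\} & (215)^k213: & \{215,152,521\}\\
(2133)^2: & \{133,332,321\} & (12315)^2: & \{123,231,315,151,512\}\\
213(2)^k: & \{132,322,222\}.
\end{array}
\]
The only triple of $(213316)^3$ in their union is $133$. Hence $133\in Y$ and $321\notin Y$. Now $(213)^2$ forces $132\in Y$, and $(2)^k3213$ forces $222\in Y$. These two lie in the same set, a contradiction.

\smallskip
\emph{Step 2: $221,122\in Y$.} Suppose, without loss of generality, that $221\notin Y$. Then $Y$ meets $\{213\}$, $\{312\}$, $\{122\}$, $\{222\}$, $\{131,313\}$, $A$, $A'$, and
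\[
\begin{array}{ll}
(2215)^3: & \{215,152,522\}\\
(132217)^3: & \{132,322,217,171,713\}\\
1231(41)^k: & \{123,231,314,141,414\}\\
221612(512)^k: & \{216,161,612,125,251,512\}.
\end{array}
\]
These eleven sets are disjoint, a contradiction.

\smallskip
\emph{Step 3: $131\in Y$.} Otherwise $Y$ meets nine disjoint sets: the four singletons already found, $\{313\}$, $A$, $A'$, and
\[
(1314)^2:\ \{314,141,413\},\qquad (1315)^3:\ \{315,151,513\}.
\]
No triple from these sets occurs in any of $(13216)^3$, $(12316)^3$, and $(123217)^3$, and no triple is common to all three words. So $Y$ has at least two further elements, a contradiction.

\smallskip
\emph{Step 4: $Y$ meets $\{132,321\}$ and $\{123,231\}$.} Suppose, without loss of generality, that $Y$ misses the first set. Then it meets the five singletons found so far, $A$, $A'$, and
\[
\begin{array}{ll@{\qquad}ll}
(13215)^2: & \{215,151,513\} & (2)^k31321: & \{222,223,231,313\}\\
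(13216)^3: & \{216,161,613\} & (14)^k1321: & \{141,414,413\}.
\end{array}
\]
Again we have eleven disjoint sets, a contradiction.

\smallskip
\emph{Step 5: $Y$ meets $\{215,151,512\}$.} We now know nine disjoint sets that $Y$ meets: five singletons, $A$, $A'$, and the two sets of Step~4. If the assertion fails, then $(215125)^3$ supplies a tenth, namely $\{125,252,521\}$. At most one of $125$ and $521$ is in $Y$, so by reversal we may assume that $125\notin Y$. Then no triple of $(215125126)^3$ belongs to $Y$, a contradiction.

\smallskip
Thus $Y$ meets ten disjoint sets, and $|X|=13$. The only element of $B$ in their union is $214$, so $214\in Y$, and similarly $412\in Y$. Finally, $(123217)^3$ forces $123\in Y$ or $321\in Y$. This leaves the nine stated possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $X$ be one of the nine sets. We check that it is unavoidable by the method of \cite[Lemma~2.2]{SSSZ}. Three of the sixteen products of two polygons from $\{E,F,G,G'\}$ are $F$, $G$, and $G'$. The other thirteen have interiors
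\[
221,\ 122,\ 213,\ 312,\ 131,\ 1321,\ 1231,\ 2141,\ 1412,\ 21421,\ 12412,\ 21512,\ 12321,
\]
and each contains a word of $X$. By induction, the same is true of the interior of every polygon other than $E$, $F$, $G$, and $G'$. The trimmed quiddity sequences of $F$, $G$, and $G'$ are $11$, $121$, and $212$, which belong to $X$. So $\overline X$ is an exclusion set.

Let $O\preceq\overline X$ be a finite exclusion set of length three, and let $\overline{X_1}\preceq O$ be given by Lemma~\ref{full}. Then $X_1\subseteq X$ by \eqref{order}, and $|X_1|\geq13$ by Proposition~\ref{thirteen}. Hence $X_1=X$ and $O=\overline X$, so $\overline X$ is minimal.

Conversely, Lemma~\ref{full} shows that every minimal exclusion set of length three equals $\overline X$ for some set $X$ to which Proposition~\ref{thirteen} applies. The statement about reversibility follows by inspection.
\end{proof}

\section{Exclusion sets over imaginary quadratic orders}

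It remains to prove Theorems~\ref{C} and~\ref{D}. We use the \'Sleszy\'nski--Pringsheim theorem (see \cite{LoWa}): if $|b_n|\geq2$ for all $n$, then $[b_0,b_1,\dotsc]$ converges, and each $[b_0,\dots,b_n]$ lies within distance $1$ of $b_0$.

\begin{proposition}\label{rigid}
If $R$ has discriminant $D\leq-15$, then $\widehat O$ is an exclusion set over $R$.
\end{proposition}
\begin{proof}
The units of $R$ are $\pm1$, and each nonreal $\beta\in R$ satisfies $|\beta|\geq2$ and $|\Im\beta|>1$. Consider a continued fraction over $R$ that contains no word of $\widehat O$. Then it contains no integer word of value $0$, since a shortest such word would have no repeated convergent. If it has only finitely many nonreal coefficients, then it converges by the integer case. So we may assume that it is $[\beta_0,w_0,\beta_1,w_1,\dotsc]$, where each $\beta_k$ is nonreal and each $w_k$ is a possibly empty integer word.

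Let $\phi_b(z)=b-1/z$, and let $\phi_w$ be the composition of these maps along a word $w$. Put $h_k=\phi_{\beta_k}\phi_{w_k}=\beta_k+\gamma_k$, where $\gamma_k=\phi_0\phi_{w_k}\in\mathrm{PSL}_2(\Z)$. As $w_k$ does not have value $0$, the point $\gamma_k(\infty)$ is a finite rational. Its nearest-integer expansion is $[m_k,v_k]$, where the entries of the possibly empty word $v_k$ have modulus at least $2$. Two elements of $\mathrm{PSL}_2(\Z)$ that agree at $\infty$ differ by a translation, so $h_k(z)=\phi_{\beta_k+m_k}\phi_{v_k}(z+n_k)$ for some integer $n_k$. Hence
\begin{equation}\label{reduced}
h_j\dotsb h_k(\infty)=[\beta_j+m_j,\ v_j,\ \beta_{j+1}+n_j+m_{j+1},\ v_{j+1},\ \dots,\ v_k]\qquad(j\leq k).
\end{equation}
Every coefficient on the right has modulus at least $2$. Therefore the points $z_k=h_0\dotsb h_k(\infty)$ converge, and the value of \eqref{reduced} never lies in $\Rhat=\mathbb R\cup\{\infty\}$.

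The second fact shows that the circles $\ell_k=h_0\dotsb h_k(\Rhat)$ are pairwise distinct. By Lemma~\ref{circles}, their chordal diameters tend to $0$. Since $h_k(\Rhat)=\beta_k+\Rhat$, every convergent of the original continued fraction that ends at $\beta_k$ or within $w_k$ lies on $\ell_k$. So does $z_k$, and convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{rigid}, each finite exclusion set over $\Z$ is also one over $R$. Conversely, if $Y$ is a finite exclusion set of length $L$ over $R$, then its integer words form an exclusion set over $\Z$. Lemma~\ref{full} then provides a finite integer exclusion set $\overline X\preceq Y$ of length $L$. By \eqref{order}, the partial order does not depend on the ring, so the two posets have the same minimal elements.
\end{proof}

\begin{proposition}\label{twelve}
The three sets in Theorem~\ref{D}(ii) are exclusion sets over $R=\Z[\theta]$.
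\end{proposition}
\begin{proof}
Up to conjugation, the points of $R\cap\Gamma$ are $1$, $2$, $3$, $\theta$, $1+\theta$, $2+\theta$, and $3+\theta$. Factorising them shows that $C_R=\overline{T\cup\{P,Q,\{1,3+\theta\}\}}$. For each of the three sets, we label an arbitrary continued fraction that avoids it and apply Lemma~\ref{test}. All rules are extended by negation and conjugation.

\smallskip
\emph{The first set.} Use standard labels, except that $3+\theta$ has weight $\bar q/3$. We have $\Re((3+\theta)\bar q/3)=2$ and $\mu(\pm2\bar q/3)\leq1$. Also $|\bar q/3|=2/3$, and every nonunit has weight of modulus at most $2/\sqrt3$. Hence \eqref{label} holds at each pair outside $\overline{T\cup\{P,Q\}}$.

For the other two sets we change these labels only at certain occurrences of $q$. Both shares are $1$ unless stated otherwise.

\smallskip
\emph{The second set.} Suppose that $q$ has neighbours $-\theta$ and $b$, in either order. Then $b\notin\{1,\bar q\}$, and $-\theta$ has weight $2\theta/3$.

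If $b=-\theta$, give $q$ the weight $c=(3-\theta)/3$. Then $\Re(qc)=2$ and $\mu(2\theta c/3)=1$.

Otherwise keep the weight $c=2/q$, with share $11/10$ towards $-\theta$ and $9/10$ towards $b$. We have $\mu(2\theta c/3)=\frac12+\frac1{\sqrt3}<\frac{11}{10}$. The share of $b$ towards $q$ is at least $9/10$, so it suffices that its weight $c'$ satisfy $\mu(cc')\leq81/100$. If $|b|\geq\sqrt7$, then $|cc'|\leq2/\sqrt7<81/100$. Otherwise $b\in\{-1,\theta,\pm2,\pm q,-\bar q\}$ and $c'=2/b$, and in each case $\mu(cc')\leq3/4$.

\smallskip
\emph{The third set.} Suppose that $q$ has neighbours $1$ and $b$. Then $b\notin\{-\theta,\bar q,-q\}$.

If $b=1$, take $c=-q$. Then $\Re(qc)=2$ and $\mu(2c)=1$.

If $b=-1$, take $c=\bar q$, with share $3$ towards $1$ and share $1$ towards $-1$. Then $\Re(qc)=4$, $\mu(2c)=3$, and $\mu(-2c)=1$.

Otherwise take $c=-\theta$, with share $7/4$ towards $1$ and $5/4$ towards $b$. Then $\Re(qc)=3$ and $\mu(2c)=\sqrt3<7/4$. Let $c'$ be the weight of $b$. If the label of $b$ has also been changed, then $b\in\{q,-\bar q\}$ and $c'=-\theta$, so $\mu(cc')=0$. If not, we need $\mu(cc')\leq5/4$. For $|b|\geq3$ we have $|cc'|\leq2/\sqrt3$. For $|b|=\sqrt7$ we have $\mu(cc')\leq\sqrt{3/7}+3/7$. For $b\in\{\theta,\pm2,q,-\bar q\}$ we have $\Re(cc')\leq0$ and $|cc'|\leq2$. Each of these bounds suffices.
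\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $Y$ be a finite reversible exclusion set of length two over $R$. Say that $Y$ \emph{covers} $\{a,b\}$ if $(a,b)$ contains a word of $Y$. Then $Y$ covers every pair to which Lemma~\ref{loops} applies. When listing lattice points, we use the fact that $|z|<4$ and $|\Im z|<3\sqrt3/2$ on $\Gamma$.

(i) It suffices to show that Lemma~\ref{loops} applies to every pair of $C_R$ or to its reversal, for then $C_R\preceq Y$. Let $D=-3$ and $\zeta=(1+\theta)/2$. Up to conjugation, the points of $R\cap\Gamma$ are
\[
1,\ 2,\ 3,\ \zeta,\ 1+\zeta,\ \theta,\ 1+\theta,\ 3+\theta\qquad\text{and}\qquad 2+\zeta,\ 3+\zeta,\ 2+\theta.
\]
Those in the first list are products of units, $2$, and $\theta$. All their divisors are ambiguous, so Lemma~\ref{loops}(iii) applies. Those in the second list have prime norm, so one factor is a unit, and Lemma~\ref{loops}(ii) applies.

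Let $D=-8$ and $\eta=\sqrt{-2}$. The points are now $1$, $2$, $3$, $\eta$, $1+\eta$, $2+\eta$, and $3+\eta$. Lemma~\ref{loops}(i) deals with the first three, and Lemma~\ref{loops}(iii) with $\eta$. The last three have norms $3$, $6$, and $11$, so one factor is $\pm1$ or $\pm\eta$, and Lemma~\ref{loops}(ii) applies.

(ii) By Lemma~\ref{loops}, $Y$ covers each pair of $T$. Consider the following words, listed with the classes of their cyclically adjacent pairs.
\[
\begin{array}{ll@{\qquad}ll}
(1,q,\bar q) & P,S & (\bar q,q,-\theta,-\bar q,-q,\theta) & Q,S\\
(\bar q,1,q,-q,-1,-\bar q) & P,S' & (\bar q,1,q,-\theta,q,1,\bar q,\theta) & P,Q
\end{array}
\]
Direct calculation shows that both words in the top row have trace $1$. By \eqref{identities}, the matrices for the bottom row are $-(M_{-\theta}M_\theta)^2$, which has trace $1$, and $(M_{-\theta}M_\theta)^3=-I$. All four words are therefore elliptic, so $Y$ covers one of the two classes beside each. If $Y$ covers $P$, then it also covers $Q$ or $S$. If it does not cover $P$, then it covers $Q$, $S$, and $S'$. Thus $Y$ lies above one of the three sets. These are exclusion sets by Proposition~\ref{twelve}, and they are pairwise incomparable by \eqref{order}.

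(iii) The stated set is $C_\Z$. It is an exclusion set over $\Z$, and hence over $R$ by Proposition~\ref{rigid}. Lemma~\ref{loops}(i) gives $C_\Z\preceq Y$.

(iv) Let $\omega=(1+\sqrt D)/2$, which has norm $2$ or $3$. Alter the standard labels by giving $\omega$ the weight $c=2\bar\omega^2$, and extend by symmetry. Then $\Re(\omega c)=|\omega|^2\geq2$, $\mu(2c)=1$, and $|c|\leq6$. The pairs at which these labels violate \eqref{label} have both entries of modulus at most $20$. Together with $0$, they form a finite reversible exclusion set that does not cover $\{1,\omega\}$. On the other hand, $C_R$ does not cover $\{-1,\omega\}$.

By \eqref{order}, any exclusion set of length two below one of these two finite sets is a subset of it. So each of the two contains a minimal reversible exclusion set. The word $(1,\omega,-1,\bar\omega)$ is elliptic, with trace $2-|\omega|^2$, so every $Y$ covers $\{1,\omega\}$ or $\{-1,\omega\}$. The two minimal sets are therefore different.
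\end{proof}

Two orders are left over from the reversible classification.

\begin{question}
What are the minimal reversible exclusion sets of length two for $D=-7$ and $D=-11$?
\end{question}

Theorem~\ref{A} gives an explicit member of the list sought in \cite[Question~4.6]{SSSZ}, which asks for all minimal Gaussian exclusion sets of length two. That question remains open, as does the following finite part of it.

\begin{question}
Which subsets of $\overline{U_1}$ and $\overline{U_2}$ are minimal exclusion sets?
\end{question}

\end{document}
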